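\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cut}[1]{\overset{#1}{\rightsquigarrow}}

\title{Degree of $L^2$--Alexander torsion via sutured hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Liu proved that the full $L^2$--Alexander torsion of an irreducible $3$-manifold is continuous, positive and asymptotically monomial, that its degree is the Thurston norm, and that its leading coefficient is bounded and upper semicontinuous. This paper gives a short proof of the whole theorem. It needs no virtual fibering, no approximation by quotient groups, and no separate treatment of graph manifolds. A direct differentiation shows that twisted Fuglede--Kadison determinants are multiplicatively convex over any group. Consequently the minors of the boundary operator can only decrease along a sutured hierarchy, and at the end of the hierarchy they are integers.
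\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a connected compact orientable irreducible $3$-manifold whose boundary is empty or consists of incompressible tori, and $\pi=\pi_1(N)$ is infinite.\footnote{The last assumption is implicit in \cite{Liu}. For finite $\pi$ the universal cover is not $L^2$--acyclic, so the torsion is $0$ by convention.} To each class $\phi\in H^1(N;\R)$, Dubois, Friedl and L\"uck \cite{DFL} attach the \emph{full $L^2$--Alexander torsion}
$$\tau^{(2)}(N,\phi):\R_+\to[0,+\infty),$$
a function determined up to a factor $t^r$ with $r\in\R$. As in \cite{Liu}, we take as known the following two properties of any representative $\tau$.
\begin{enumerate}
\item[(P1)] $\tau(1)=e^{\Vol(N)/6\pi}$, where $\Vol(N)$ is the total volume of the hyperbolic pieces of $N$ (L\"uck--Schick \cite{LS}; see \cite[Theorem 1.1]{DFL}).
\item[(P2)] There is $k\in\R$ with $\tau(t^{-1})=t^k\tau(t)$ for all $t$ (symmetry, \cite{DFL-sym}).
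\end{enumerate}

\begin{definition}
A function $f:\R_+\to\R_+$ is \emph{multiplicatively convex} if $s\mapsto\log f(e^s)$ is convex. Its \emph{growth bound degree}, when both terms are finite, is
$$\deg^{\mathtt b}f=\inf\Big\{d:\lim_{t\to+\infty}f(t)t^{-d}=0\Big\}-\sup\Big\{d:\lim_{t\to0+}f(t)t^{-d}=0\Big\}.$$
\end{definition}

Our purpose is to give a simpler proof of the following theorem of Liu, in which $x_N$ denotes the Thurston norm.

\begin{theorem}[{\cite[Theorem 1.2]{Liu}}]\label{main}
Let $\phi\in H^1(N;\R)$, and let $\tau$ represent $\tau^{(2)}(N,\phi)$.
\begin{enumerate}
\item The function $\tau$ is positive and continuous. The product $\tau(t)\max\{1,t\}^m$ is multiplicatively convex once $m$ exceeds a bound depending on $N$ and $\phi$.
\item There are $d_{+\infty},d_{0+}\in\R$ and $C(N,\phi)\in[1,e^{\Vol(N)/6\pi}]$ such that
$$\tau(t)\sim C(N,\phi)\,t^{d_{+\infty}}\quad(t\to+\infty),\qquad \tau(t)\sim C(N,\phi)\,t^{d_{0+}}\quad(t\to0+).$$
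\item The asymptote degree $d_{+\infty}-d_{0+}$ equals $x_N(\phi)$.
\item The function $\phi\mapsto C(N,\phi)$ is upper semicontinuous on $H^1(N;\R)$.
\end{enumerate}
\end{theorem}

The same method gives Liu's companion result for the torsion $\tau^{(2)}(N,\gamma,\phi)$ associated with a homomorphism $\gamma:\pi\to G$.

\begin{theorem}\label{other}
Let $G$ be countable, and suppose that the chain complex of $N$ with coefficients in $\ell^2(G)$ via $\gamma$ is weakly acyclic and of determinant class. Then for all $\phi\in\gamma^*H^1(G;\R)$, the function $\tau^{(2)}(N,\gamma,\phi)$ satisfies Theorem \ref{main}\,(1), with the bound depending also on $\gamma$. Its growth bound degree exists, is at most $x_N(\phi)$, and is a Lipschitz function of $\phi$.
\end{theorem}

For residually finite $G$ the determinant class condition is automatic \cite[Theorem 3.4]{Lueck-approx}, so this contains \cite[Theorem 1.4]{Liu}.

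Liu's proof of Theorem \ref{main} begins with Mahler measures for virtually abelian groups. It passes to $\pi$ by residual finiteness and L\"uck approximation, and it identifies the degree by the virtual fibering theorem \cite{Agol-RFRS,Agol-VHC,PW,Wise}. Fibered classes and graph manifolds require separate calculations. Friedl and L\"uck \cite{FL} independently determined the degree for rational classes, also by approximation and virtual fibering. None of these tools appears below. Our topological input is Gabai's existence theorem for sutured hierarchies \cite{Gabai}. That theorem already underlies the earlier proofs, through the behavior of the Thurston norm in finite covers.

The proof has two ingredients. The first is analytic. The logarithm of the determinant of a holomorphic family is subharmonic, and an imaginary twist is a unitary conjugation. So the logarithm of a twisted determinant is convex in $\log t$. If only nonnegative powers of $t$ occur, it is also monotone, and deleting the positive powers cannot increase it.

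The second ingredient is that cutting along a surface performs exactly such a deletion on the boundary operator. A hierarchy ends in balls, where the boundary operator is an acyclic integer complex and so has minors of absolute value at least $1$. For a primitive class $\phi$ and a suitable representative, this yields
\begin{equation}\label{sandwich}
\max\{1,t\}^{x_N(\phi)}\ \le\ \tau(t)\ \le\ \tau(1)\cdot\max\{1,t\}^{x_N(\phi)}.
\end{equation}
Theorem \ref{main} follows from \eqref{sandwich} by elementary properties of convex functions.

Both ingredients have precedents. Subharmonicity is due to Brown \cite{Brown}, and we reprove it by the usual regularization, cf.~\cite{HS}. For residually finite groups, the convexity is Liu's \cite{Liu}, and Duan extended it to several variables \cite{Duan-pos}. The monotonicity is a noncommutative Jensen inequality in the sense of Arveson \cite{Arveson,Lab}. Duan derived a version of it from Liu's convexity in \cite[Section 3]{Duan-guts}. The principle that cutting extracts the leading term of $L^2$--torsion appears in \cite{BFH,Duan-guts,Duan-univ}. There nonvanishing comes from \cite{Liu} or \cite{Herrmann}, hence from virtual fibering. Proving nonvanishing by descending a hierarchy is the pattern of Juh\'asz's argument for sutured Floer homology \cite{Juhasz}. The contribution here is to obtain convexity directly and to apply the inequality to fixed minors along an entire hierarchy.

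Section \ref{Sec-prelim} fixes notation and states Gabai's theorem. Section \ref{Sec-convex} treats determinants. Theorem \ref{main} is proved in Section \ref{Sec-main}, and Theorem \ref{other} in Section \ref{Sec-other}.

\section{Preliminaries}\label{Sec-prelim}

This section collects the standard material that we use.

\subsection{Regular Fuglede--Kadison determinant}
Let $G$ be a countable group. A $p\times p$ matrix $A$ over $\C G$ acts on row vectors in $\ell^2(G)^p$ by right multiplication. The von Neumann trace of an equivariant operator $T$ on this space is $\tr T=\sum_j\langle Te_j,e_j\rangle$. We write $\Delta(A)$ for the \emph{regular} Fuglede--Kadison determinant. It is the Fuglede--Kadison determinant if $A$ is injective and of determinant class, and $0$ otherwise. Monotone convergence for the spectral measure of $A^*A$ gives
\begin{equation}\label{reg}
\log\Delta(A)=\lim_{\epsilon\to0+}\tfrac12\tr\log(A^*A+\epsilon)\ \in[-\infty,+\infty).
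\end{equation}

We use the following rules freely; see \cite[Section 2]{DFL} and \cite[Theorem 3.14]{Lueck-book}. The determinant $\Delta$ is multiplicative for products and for block triangular matrices. It is unchanged by adjoints and by permuting rows or columns. It equals $|\det A|$ when $A$ has entries in $\C$. For $g\in G$ and $c>0$ we have $\Delta(\pm cg)=c$. If $g$ has infinite order then $\Delta(1-cg)=\max\{1,c\}$, and otherwise $\Delta(1-g)=0$.

For $\xi\in H^1(G;\R)=\mathrm{Hom}(G,\R)$, let $A^\xi$ be the image of $A$ under the ring homomorphism $g\mapsto e^{\xi(g)}g$.

\subsection{$L^2$--Alexander torsion}
Triangulate $N$, and orient the tetrahedra coherently. Choose a lift of each simplex to the universal cover $\widehat N$. The boundary operators become matrices $\partial_k$ over $\Z\pi$, with rows indexed by the $k$-simplices. The value $\tau^{(2)}(N,\phi)(t)$ is the $L^2$--torsion of the complex with boundary matrices $\partial_k^{\xi}$, where $\xi=\phi\log t$. It is declared to be $0$ unless that complex is weakly acyclic and of determinant class. Other choices change this function by a factor $t^r$ \cite[Section 4.2]{DFL}. To define $\tau^{(2)}(N,\gamma,\phi)$, one also applies $\gamma$ to the entries.

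Following Turaev \cite{Turaev}, a \emph{matrix chain} consists of square submatrices $B_k$ of $\partial_k$, for $k=1,2,3$, such that every simplex indexes exactly one row or column among them. The complex then has a filtration whose successive quotients are the two-term complexes $B_1,B_2,B_3$. By the sum formula \cite[Theorem 3.35(1)]{Lueck-book}, cf.~\cite[Section 3]{DFL},
\begin{equation}\label{chain}
\tau^{(2)}(N,\phi)(t)=\frac{\Delta(B_2^\xi)}{\Delta(B_1^\xi)\,\Delta(B_3^\xi)},\qquad \xi=\phi\log t,
\end{equation}
whenever the denominator is nonzero. The same holds after applying $\gamma$.

\subsection{Thurston norm and sutured hierarchies}
Call a properly embedded cooriented surface $\Sigma\subset N$ \emph{taut} if it is incompressible and norm-minimizing, no nonempty union of its components is null-homologous, and its boundary curves on each torus are essential and coherently oriented. Every nonzero $\phi\in H^1(N;\Z)$ is dual to a taut surface. Such a surface has no sphere or disk components, so $x_N(\phi)=-\chi(\Sigma)$. The Thurston norm is a seminorm on $H^1(N;\R)$ \cite{Thurston}.

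Let $M$ be a compact oriented $3$-manifold and $R\subset\partial M$ a compact subsurface. Let $S\subset M$ be a properly embedded cooriented surface with $\partial S$ transverse to $\partial R$. Cutting along $S$ gives a manifold $M'$ with a regluing map $q:M'\to M$. Of the two copies $S^\pm\subset\partial M'$ of $S$, let $S^+$ be the one along which the coorientation points out of $M'$. We write
$$(M,R)\cut{S}(M',R'),\qquad R'=q^{-1}(R)\cup S^+.$$
Note that $q$ restricts to a bijection $M'\setminus R'\to M\setminus R$.

\begin{theorem}[Gabai]\label{gabai}
For every nonempty taut surface $\Sigma\subset N$ there is a sequence
$$(N,\emptyset)=(M_0,R_0)\cut{S_0}(M_1,R_1)\cut{S_1}\cdots\cut{S_{n-1}}(M_n,R_n),\qquad S_0=\Sigma,$$
such that every component of every $M_i$ is $\pi_1$-injective in $N$, and every component of $M_n$ is a ball meeting $R_n$ in a disk.
\end{theorem}

This is \cite[Theorem 4.2]{Gabai}, with the definition of decomposing surface in \cite[Correction 0.3]{GabaiII}; see also \cite[Section 3]{Cigna}. To translate, decompose $(N,\partial N)$ along $\Sigma$. The result is a taut sutured manifold, and Gabai's theorem continues with taut decompositions until a product is reached. Cutting the product along vertical annuli and disks leaves balls. Our $R_i$ is Gabai's $R_+(\gamma_i)$, up to isotopy.

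The $\pi_1$-injectivity holds because the surfaces $S_i$ are incompressible. Indeed, the boundary of a compressing disk would lie in a copy of $S_i$ inside $R_\pm(\gamma_{i+1})$, and by tautness it would bound a disk there. That disk would contain a component of $\partial S_i$. An innermost one would lie in $R(\gamma_i)$ and bound a disk in $S_i$ or in $R(\gamma_i)$. Both are excluded by the definition of decomposing surface.

\section{Multiplicative convexity and monotonicity}\label{Sec-convex}

This section contains all the analysis in the paper. The group $G$ is any countable group.

Regard a $p\times p$ matrix $A$ over $\C G$ as an operator $\ell^2(X)\to\ell^2(Y)$, where $X$ and $Y$ are copies of the standard basis $\{ge_j\}$. Let $a_{xy}$ be its coefficients. For a function $h:X\sqcup Y\to\R$, the \emph{jump} at a pair $(x,y)$ with $a_{xy}\ne0$ is $h(y)-h(x)$. We call $h$ a \emph{height} for $A$ if the jumps at $(x,y)$ and $(gx,gy)$ always agree. Sorting the coefficients by their jumps $c$ then writes $A$ as a finite sum $\sum_cP_c$ of matrices over $\C G$. Put
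$$A(t)=\sum_c t^cP_c,\qquad t\in\R_+.$$

\begin{theorem}\label{convex}
Let $h$ be a height for $A$.
\begin{enumerate}
\item The function $s\mapsto\log\Delta(A(e^s))$ is either identically $-\infty$, or finite and convex.
\item If no jump is negative, then $\Delta(P_0)\le\Delta(A(t))\le\Delta(A)$ for $0<t\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. For $z\in\C$ define
$$T(z)=\sum_ce^{cz}P_c,\qquad H(z)=T(z)^*T(z)+\epsilon,\qquad u_\epsilon(z)=\tr\log H(z).$$
The family $T$ is holomorphic and $H$ is positive and invertible, so $u_\epsilon$ is smooth. Jacobi's formula gives $\partial_zu_\epsilon=\tr(H^{-1}T^*T')$, and therefore
$$\partial_{\bar z}\partial_zu_\epsilon=\tr\Big(H^{-1}\cdot (T')^*\big(1-TH^{-1}T^*\big)T'\Big)\ \ge\ 0.$$
The inequality holds because $1-TH^{-1}T^*=\epsilon(TT^*+\epsilon)^{-1}$ is positive, and a product of two positive operators has nonnegative trace.

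For $\theta\in\R$, let $U$ and $V$ be the diagonal unitary operators of multiplication by $e^{i\theta h}$ on $\ell^2(Y)$ and $\ell^2(X)$. Then $T(z+i\theta)=UT(z)V^{-1}$, so
$$\log H(z+i\theta)=V\big(\log H(z)\big)V^{-1}.$$
The trace is a sum of diagonal coefficients, which conjugation by $V$ does not change. Thus $u_\epsilon$ depends only on $\operatorname{Re}z$. Its Laplacian is nonnegative, so it is convex on $\R$.

By \eqref{reg}, the convexity inequality passes to $\log\Delta(A(e^s))$ as $\epsilon\to0+$. It also shows that the value $-\infty$ at one point forces the value $-\infty$ everywhere. This proves (1).

If no jump is negative, then $T(s)\to P_0$ in norm as $s\to-\infty$. A convex function with a finite limit at $-\infty$ is nondecreasing. Hence
$$\tr\log(P_0^*P_0+\epsilon)\le u_\epsilon(s)\le u_\epsilon(0)\qquad(s\le0),$$
and (2) follows from \eqref{reg}.
\end{proof}

\begin{corollary}\label{joint}
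If $\Delta(A)>0$, then $\xi\mapsto\log\Delta(A^\xi)$ is finite and convex on $H^1(G;\R)$.
\end{corollary}

\begin{proof}
For $\xi,\eta\in H^1(G;\R)$, the function $h(ge_j)=\eta(g)$ is a height for $A^\xi$, and $A^\xi(e^s)=A^{\xi+s\eta}$. Theorem \ref{convex}(1) gives finiteness when $\xi=0$, and then convexity on every line.
\end{proof}

The denominators in \eqref{chain} can be computed exactly. Call a square matrix over $\Z G$ \emph{binomial} if every row has the form $ge_j-g'e_k$, where $g,g'\in G\cup\{0\}$ and possibly $j=k$.

\begin{lemma}\label{binomial}
Suppose that $B$ or $B^*$ is binomial, and that $\Delta(B)>0$. Then there are $g_0,\dots,g_l\in G$ such that for all $\xi\in H^1(G;\R)$,
$$\log\Delta(B^\xi)=\xi(g_0)+\sum_{j=1}^l\max\{0,\xi(g_j)\}.$$
In particular, $\Delta(B)=1$.
\end{lemma}

\begin{proof}
Since $(B^*)^\xi=(B^{-\xi})^*$, we may assume that $B$ is binomial. Suppose that the first row is $ge_j-g'e_k$ with $j\ne k$ and $g,g'\in G$. Add column $j$, multiplied on the right by $g^{-1}g'$, to column $k$. This changes no $\Delta(B^\xi)$. It turns the first row into $ge_j$, and it copies every other term of column $j$ to column $k$ with the same sign.

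So in all cases we may arrange that the first row has a single nonzero entry $b$, of the form $\pm g$ or $g-g'$, and that the complementary submatrix $B'$ is binomial. Then $\Delta(B^\xi)=\Delta(b^\xi)\,\Delta((B')^\xi)$, and both factors are positive at $\xi=0$. If $b=g-g'$, this forces $g^{-1}g'$ to have infinite order. Thus $\log\Delta(b^\xi)$ is $\xi(g)$ or $\xi(g)+\max\{0,\xi(g^{-1}g')\}$. Induction on the size completes the proof.
\end{proof}

In any matrix chain for $N$, the matrix $B_1$ is binomial, because an edge has two ends. So is $B_3^*$, because a triangle lies on at most two tetrahedra, with opposite signs.

\section{$L^2$--Alexander torsion of $3$-manifolds}\label{Sec-main}

We now prove Theorem \ref{main}. If $H^1(N;\R)=0$ it reduces to (P1), so we assume $H^1(N;\R)\neq0$.

\subsection{Minors along a hierarchy}\label{Subsec-minors}
Let $\phi\in H^1(N;\Z)$ be primitive. Take a taut surface $\Sigma$ dual to $\phi$ and a hierarchy as in Theorem \ref{gabai}. Working piecewise linearly, triangulate $N$ so that the images of all the $S_i$ are subcomplexes. Each pair $(M_i,R_i)$ inherits a triangulation, and its open simplices outside $R_i$ correspond bijectively to those of $N$.

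Pull back the universal cover of $N$ to obtain $(\widehat M_i,\widehat R_i)$. The complexes $C_*(\widehat M_i,\widehat R_i)$ then all have the same based $\Z\pi$-modules. Only their boundary matrices $\partial^{(i)}_k$ differ. For a square submatrix $B$ of $\partial_k=\partial_k^{(0)}$, let $B^{(i)}$ be the submatrix of $\partial^{(i)}_k$ in the same position.

The components of $\widehat M_i$ are simply connected, by $\pi_1$-injectivity. So on the complement of the preimage $\widehat S_i$ of $S_i$ there is a locally constant function $h_i$ with values in $\Z$ that increases by $1$ across $\widehat S_i$ in the direction of the coorientation. On $\widehat S_i$, give $h_i$ the larger of the two adjacent values. Then $h_i$ is constant on open simplices. We have $h_0(g\sigma)=h_0(\sigma)+\phi(g)$ and $\phi$ is onto $\Z$, so we may choose the lifts of all simplices of $N$ to satisfy $h_0=0$.

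\begin{lemma}\label{descend}
For every square submatrix $B$ of $\partial_k$ and every $0<t\le1$,
$$\Delta(B)\ \ge\ \Delta(B^{\phi\log t})\ \ge\ \Delta(B^{(1)})\ \ge\ \Delta(B^{(2)})\ \ge\ \cdots\ \ge\ \Delta(B^{(n)}).$$
\end{lemma}

\begin{proof}
Let $\sigma$ be a simplex of $\widehat M_i$ and $\rho$ a codimension-one face, both outside $\widehat R_i$. The difference $h_i(\rho)-h_i(\sigma)$ is $1$ if $\rho$ lies in $\widehat S_i$ and $\sigma$ approaches it from the negative side. In all other cases it is $0$. This description is $\pi$-invariant, so $h_i$ is a height for $B^{(i)}$, with jumps $0$ and $1$.

The jump is $1$ exactly when, after cutting, this face of $\sigma$ lies over $S_i^+$. These are the incidences that disappear in $C_*(\widehat M_{i+1},\widehat R_{i+1})$. Hence $P_0=B^{(i+1)}$, and Theorem \ref{convex}(2) gives $\Delta(B^{(i)})\ge\Delta(B^{(i+1)})$. For $i=0$, our choice of lifts gives $B(t)=B^{\phi\log t}$, so the same theorem gives the first two inequalities.
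\end{proof}

\begin{lemma}\label{bottom}
There is a matrix chain with $\Delta(B_k^{(n)})\ge1$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
The untwisted determinants do not depend on the lifts. Since $M_n$ is a union of balls, we may compute them with lifts given by a section of $\widehat M_n\to M_n$. Then the $\partial_k^{(n)}$ are the integer boundary matrices of $C_*(M_n,R_n;\Z)$, which is acyclic.

Choose edges whose boundaries form a basis of $C_0(M_n,R_n;\Q)$. They give a nonsingular matrix $B^{(n)}_1$. Divide by the rationally acyclic subcomplex spanned by these edges and the vertices, and repeat to obtain nonsingular $B_2^{(n)}$ and $B_3^{(n)}$. The three determinants are nonzero integers.
\end{proof}

For this matrix chain, Lemma \ref{descend} gives $\Delta(B_k)\ge1$. So Corollary \ref{joint} applies to $B_2$, and Lemma \ref{binomial} applies to $B_1$ and $B_3$. By \eqref{chain}, for \emph{every} real class $\psi$ the torsion $\tau^{(2)}(N,\psi)$ is represented by $t\mapsto\exp F(\psi\log t)$, where
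\begin{equation}\label{F}
F(\xi)=K(\xi)-\xi(g_0)-\sum_{j=1}^l\max\{0,\xi(g_j)\}.
\end{equation}
Here $g_0,\dots,g_l\in\pi$, and $K(\xi)=\log\Delta(B_2^\xi)$ is a finite convex function on $H^1(N;\R)$.

\subsection{Bounds for primitive classes}

\begin{proposition}\label{bounds}
For every primitive $\phi\in H^1(N;\Z)$, some representative $\tau$ of $\tau^{(2)}(N,\phi)$ satisfies \eqref{sandwich} for all $t\in\R_+$.
\end{proposition}

\begin{proof}
Let $\tau$ be given by the lifts with $h_0=0$, and let $t\le1$. By Lemmas \ref{descend} and \ref{bottom},
$$1\le\Delta(B_k^{\phi\log t})\le\Delta(B_k)\qquad(k=1,2,3).$$
By Lemma \ref{binomial}, $\Delta(B_1)=\Delta(B_3)=1$. So the denominator in \eqref{chain} equals $1$, and
$$1\le\tau(t)\le\tau(1)\qquad(t\le1).$$

Reversing the coorientation of $\Sigma$ gives a taut surface dual to $-\phi$. We may assume that the triangulation is adapted to a hierarchy for that surface as well. We obtain a representative $\bar\tau$ of $\tau^{(2)}(N,-\phi)$ with $1\le\bar\tau(t)\le\tau(1)$ for $t\le1$.

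The function that replaces $h_0$ can be taken to be $-h_0$ off $\widehat\Sigma$ and $1-h_0$ on $\widehat\Sigma$. So we may keep the lifts of the simplices outside $\Sigma$, and translate those in $\Sigma$ by an element $g$ with $\phi(g)=1$. Translating the lift of a $k$-simplex multiplies a row of $B_k$ by $g$, or a column of $B_{k+1}$ by $g^{-1}$. In either case \eqref{chain} is multiplied by $t^{(-1)^k}$. Therefore
$$\bar\tau(t^{-1})=t^{\chi(\Sigma)}\tau(t)=t^{-x_N(\phi)}\tau(t),$$
which gives \eqref{sandwich} for $t\ge1$.
\end{proof}

\subsection{Degree for the full twist}

\begin{proof}[Proof of Theorem \ref{main}]
Fix one function $F$ as in \eqref{F}. It suffices to treat the representative $\tau(t)=\exp F(\phi\log t)$. A finite convex function on $H^1(N;\R)$ is continuous, so $F$ is continuous. For $a\in\R$, the function $\max\{0,as\}$ differs from $|a|\max\{0,s\}$ by a linear function of $s$. Hence $F(s\phi)+m\max\{0,s\}$ is convex in $s$ whenever $m\ge\sum_{j=1}^l|\phi(g_j)|$. This proves (1).

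Consider the continuous even function
$$D(\xi)=\tfrac12\big(F(\xi)+F(-\xi)-x_N(\xi)\big).$$
For $t\ge1$ we have $e^{2D(\phi\log t)}=\tau(t)\,\tau(t^{-1})\,t^{-x_N(\phi)}$, and the right side does not depend on the representative. By Proposition \ref{bounds} and (P1),
$$0\le D\le \Vol(N)/6\pi$$
on the rays through primitive classes. These rays are dense, so the bounds hold everywhere.

Now let $\phi$ be any real class. On the half-line $s\ge0$, the function $D(s\phi)$ is the sum of $\frac12\big(K(s\phi)+K(-s\phi)\big)$ and a linear function. It is convex and bounded, hence nonincreasing. So we can define $C(N,\phi)$ by
$$\log C(N,\phi)=\lim_{s\to+\infty}D(s\phi)=\inf_{s\ge0}D(s\phi)\ \in\big[0,\Vol(N)/6\pi\big].$$
An infimum of continuous functions of $\phi$ is upper semicontinuous, which is (4).

Finally, (P2) says that $F(s\phi)-F(-s\phi)=2rs$ for some $r\in\R$. Thus
$$F(s\phi)=rs+\tfrac12x_N(\phi)\,|s|+D(|s|\phi).$$
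Letting $s\to\pm\infty$ gives (2) with $d_{+\infty}=r+\frac12x_N(\phi)$ and $d_{0+}=r-\frac12x_N(\phi)$, and hence (3).
\end{proof}

\section{Degree for other twists}\label{Sec-other}

The remaining theorem needs only the first cut of the hierarchy.

\begin{proof}[Proof of Theorem \ref{other}]
Replacing $G$ by the image of $\gamma$ changes no determinant, so we assume that $\gamma$ is onto. Then $W=H^1(G;\R)$ is a rational subspace of $H^1(N;\R)$, and we may assume $W\ne0$. Take a primitive class $\phi\in W$, with the triangulation and lifts of Subsection \ref{Subsec-minors}. All matrices are now mapped to $\Z G$ by $\gamma$. The first two inequalities of Lemma \ref{descend} remain valid, because $h(ge_j)=\phi(g)$ is still a height with jumps $0$ and $1$.

Every component of $M_1$ meets both $\Sigma^+$ and $\Sigma^-$, since no nonempty union of components of $\Sigma$ is null-homologous. For each vertex of $M_1$ outside $\Sigma^+$, pick the first edge of a shortest edge path to $\Sigma^+$. For each tetrahedron, pick the first triangle crossed by a shortest dual path to $\Sigma^-$. Use these edges as the rows of $B_1$ and these triangles as the columns of $B_3$. Since $\chi(N)=0$, the remaining edges and triangles complete a matrix chain.

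When ordered by distance, $B_1^{(1)}$ and $B_3^{(1)}$ are triangular with diagonal entries in $\pm G$, so their determinants are $1$. By Lemmas \ref{descend} and \ref{binomial}, $\Delta(B_k^{\phi\log t})=1$ for $k=1,3$ and $t\le1$. By \eqref{chain} and the hypothesis, $\Delta(B_2)=\tau(1)>0$. So formula \eqref{F} holds on $W$, and it gives statement (1) as before.

Moreover, $\tau(t)=\Delta(B_2^{\phi\log t})\le\tau(1)$ for $t\le1$. Reversing $\Sigma$ as in Proposition \ref{bounds} yields the upper bound in \eqref{sandwich}. This holds for every primitive class in $W$, so $D\le\log\tau(1)$ on $W$ by density.

Fix a norm on $W$. Since $\Delta(A)\le\|A\|^p$ for $p\times p$ matrices, the convex function $K$ satisfies $K(\xi)\le a+b|\xi|$ for some constants $a,b$. It is therefore Lipschitz, and so is $F$. By \eqref{F} and convexity, the limit $L(\xi)=\lim_{s\to+\infty}F(s\xi)/s$ exists, and it is Lipschitz in $\xi$. For any $\phi\in W$, the growth bound degree equals $L(\phi)+L(-\phi)$. This is at most $x_N(\phi)$, because $D$ is bounded above.
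\end{proof}

\end{document}
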